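# Invariance of plurigenera from Hörmander's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that plurigenera are constant in smooth projective families. The only $L^2$ existence theorem used is Hörmander's, for smooth weights on Stein manifolds, applied to the equation $\bar\partial v=d\bar t\wedge F$. The Ohsawa–Takegoshi theorem is not assumed, and no limiting singular metric is constructed.

## 1. Introduction

A *smooth projective family* is a proper holomorphic submersion $t:X\to\Delta$ onto the unit disc, with connected fibres $X_\tau$, such that $X$ carries a relatively ample line bundle.

**Theorem.** *In a smooth projective family, $P_m(X_\tau)=\dim H^0(X_\tau,mK_{X_\tau})$ is independent of $\tau\in\Delta$ for every $m\ge1$.*

This is Theorem 1.1 of Tsuji [T]. There is no hypothesis on the Kodaira dimension of the fibres.

### Previous proofs

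Siu proved the theorem for fibres of general type [S98], and Kawamata gave an algebraic proof of that case [K]. The general case, addressed by Tsuji in [T] through iterated Bergman kernels, was established by Siu in [S02]. Li, Păun, Wang and Zhou have recently proved it for Kähler families [LPWZ], using $L^2$ extension, the Kähler minimal model program and degenerate Monge–Ampère equations.

The simplest previous proof I know of the projective theorem is Păun's one-tower proof [P]. It has three ingredients.

1. The Ohsawa–Takegoshi theorem [OT] for arbitrary semipositive singular metrics. Its usual proof needs a twisted Bochner–Kodaira inequality, carefully chosen auxiliary functions, and regularization of the metric.
2. An induction that extends sections of $kK+A$, where $A$ is a fixed ample bundle.
3. The construction of a singular metric on a multiple of $K_X$, as an upper-regularized limit of the metrics from the induction. Ingredient 1 is then applied to this metric.

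### What is new

I keep the induction, which is due to Siu and Păun and takes one paragraph. The other two ingredients are replaced.

**A monotonicity argument replaces ingredient 1.** Let $F$ be the extension of least norm for the Gaussian weight $e^{-\lambda|t|^2}$, and let $N(\lambda)$ be its squared norm. Then $\bar tF$ is orthogonal to all holomorphic sections. Hörmander's estimate therefore bounds its norm, and this bound says exactly that $\lambda N(\lambda)$ is nondecreasing. Letting $\lambda\to\infty$ gives the extension estimate.

**Division by one section replaces ingredient 3.** To extend $s$, we extend $sa$ for a section $a$ of $A$. The estimates force a limit of these extensions to be divisible by $a$. Every weight used is an explicit expression in finitely many holomorphic sections and is smooth off a hypersurface.

The proof of the Theorem thus uses no twisted estimate, multiplier ideal, current, plurisubharmonic envelope or regularization of metrics.

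The extension estimate in Section 3 is a special case of the Ohsawa–Takegoshi theorem. Its proof, not its statement, is new to the best of my knowledge. There are three related approaches.

- Berndtsson and Lempert [BL] also concentrate the weight near the submanifold and prove monotonicity, and I owe that idea to them. They use dual norms and Berndtsson's positivity theorem for direct images.
- Chen [C] derives extension from Hörmander's estimate and an orthogonality argument of Berndtsson–Charpentier. He uses a cut-off $\bar\partial$-equation, iterated logarithmic weights and absorption of error terms.
- Li, Meng, Ning and Zhou [LMNZ, §5] derive extension from Skoda's division theorem.

The argument here needs none of these additional tools, and its differential inequality has no error term.

## 2. Conventions and tools

The Theorem is local on the base. After recentring, shrinking and rescaling the disc, we may assume that $X$ is a closed submanifold of $\mathbb P^\nu\times\Delta$. We must show that $P_m(X_\tau)=P_m(X_0)$ for small $\tau$.

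Write $K=K_X$. We use local coordinates of the form $(t,z_1,\dots,z_n)$ and the frame $dt\wedge dz_1\wedge\dots\wedge dz_n$ of $K$. Dropping $dt$ identifies $K|_{X_\tau}$ with $K_{X_\tau}$.

For a section $U$ of a line bundle $L$, let $|U|$ be the absolute value of its coefficient in a local holomorphic frame. For a finite tuple of sections, $|U|^2$ is the sum of the squared absolute values.

A *weight* $w$ on $L$ assigns to each local frame a continuous nonnegative function, with the same transformation rule as $|U|^2$. Thus $1/w$ is a Hermitian metric wherever $w>0$. If $F$ is a section of $K+L$, then $|F|^2/w$ times Lebesgue measure in $(t,z)$ is independent of all choices. The same holds on a fibre, with Lebesgue measure in $z$. We omit these measures from the notation.

Call $w$ *admissible* if it is positive, and $\log w$ is smooth and plurisubharmonic, outside some hypersurface $Z\subset X$ that does not contain $X_0$. For example, $|U|^2$ is admissible if $U$ is a holomorphic tuple not identically zero on $X_0$: take for $Z$ the zero set of a suitable component. A weight that is a product of nonnegative powers of such expressions is also admissible.

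We use Hörmander's theorem in the following form.

**Hörmander's estimate.** *Let $D$ be a Stein manifold, $t$ a holomorphic function on $D$, and $L$ a line bundle with a smooth metric $e^{-\varphi}$ satisfying*
$$i\partial\bar\partial\varphi\ge\lambda\, i\,dt\wedge d\bar t,\qquad \lambda>0.$$
*For every square-integrable holomorphic section $F$ of $K_D+L$, there is a section $v$ of $K_D+L$ such that*
$$\bar\partial v=d\bar t\wedge F,\qquad \int_D|v|^2e^{-\varphi}\le\frac1\lambda\int_D|F|^2e^{-\varphi}. \tag{H}$$

This is the standard untwisted estimate $\|v\|^2\le\int\langle[i\Theta,\Lambda]^{-1}g,g\rangle$ for $\bar\partial v=g$; see [H] and [D, Chapter VIII, Theorem 6.1]. For the closed form $g=d\bar t\wedge F$, the curvature hypothesis bounds the integrand by $\lambda^{-1}|F|^2e^{-\varphi}$.

The remaining tools are textbook facts.

- **Stein theory.** Holomorphic sections of a line bundle on a Stein manifold extend from closed submanifolds (Cartan's Theorem B). The complement of a hypersurface in a Stein manifold is Stein. A Stein manifold is an increasing union of relatively compact Stein open subsets.
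- **Montel's theorem.** A sequence of holomorphic sections that is locally bounded in $L^2$ has a locally uniformly convergent subsequence.
- **Removable singularities.** A holomorphic function on the complement of a hypersurface extends across it if it is locally square-integrable near it.
- **Serre's theorem.** On a projective manifold, the sum of a given line bundle and any sufficiently high multiple of an ample bundle is globally generated.
- **Semicontinuity.** We have $P_m(X_\tau)\le P_m(X_0)$ for small $\tau$.

## 3. Extension by Gaussian monotonicity

**Proposition.** *Let $w$ be an admissible weight on a line bundle $L$ over $X$. Every $u\in H^0(X_0,K+L)$ with $\int_{X_0}|u|^2/w<\infty$ has an extension $U\in H^0(X,K+L)$ such that*
$$\int_X\frac{|U|^2}{w}\le e\pi\int_{X_0}\frac{|u|^2}{w}.$$

By extending each component, we get the same statement for tuples.

*Proof.* Add to $Z$ a hyperplane section not containing $X_0$. The complement of that hyperplane section is a closed submanifold of $\mathbb C^\nu\times\Delta$, so $\Omega=X\setminus Z$ is Stein. By Theorem B, $u|_{\Omega\cap X_0}$ has some holomorphic extension $G$ to $\Omega$.

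Fix a Stein open set $D\Subset\Omega$. For $\lambda\ge0$ put
$$\|F\|_\lambda^2=\int_D\frac{|F|^2}{w}\,e^{-\lambda|t|^2}.$$
Since $|t|<1$, these norms are all equivalent. Let $\mathcal H$ be the Hilbert space of holomorphic sections of $K+L$ on $D$ with finite norm.

The elements of $\mathcal H$ that equal $u$ on $D\cap X_0$ form a closed affine subspace containing $G|_D$. Let $F_\lambda$ be its element of least $\lambda$-norm, and set $N(\lambda)=\|F_\lambda\|_\lambda^2$.

**The key inequality.** Let $\lambda>0$. For every $f\in\mathcal H$, the section $tf$ lies in $\mathcal H$ and vanishes on $D\cap X_0$. Minimality gives
$$\langle\bar tF_\lambda,f\rangle_\lambda=\langle F_\lambda,tf\rangle_\lambda=0.$$
Apply (H) to $F_\lambda$ with $\varphi=\log w+\lambda|t|^2$. The solution satisfies $\bar\partial v=\bar\partial(\bar tF_\lambda)$. Hence $v-\bar tF_\lambda$ lies in $\mathcal H$ and is orthogonal to $\bar tF_\lambda$. By Pythagoras,
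$$\|\bar tF_\lambda\|_\lambda^2\le\|v\|_\lambda^2\le\frac{N(\lambda)}{\lambda}. \tag{1}$$

**Monotonicity.** For $\mu\le\lambda$ we have $e^{\mu-\lambda}N(\mu)\le N(\lambda)\le N(\mu)$, so $N$ is Lipschitz. The smooth function $\mu\mapsto\|F_\lambda\|_\mu^2$ is at least $N(\mu)$, with equality at $\mu=\lambda$. The two functions therefore have the same derivative at $\lambda$ whenever $N'(\lambda)$ exists. By (1),
$$N'(\lambda)=-\|\bar tF_\lambda\|_\lambda^2\ge-\frac{N(\lambda)}{\lambda}\qquad\text{for almost every }\lambda>0.$$
Thus $\lambda N(\lambda)$ is nondecreasing. For $\lambda\ge1$ it follows that
$$e^{-1}\|F_1\|_0^2\le N(1)\le\lambda N(\lambda)\le\lambda\|G\|_\lambda^2. \tag{2}$$

Choose a continuous function $\chi:\Omega\to[0,1]$ with compact support and $\chi=1$ on $D$. The fibre integral $I(\tau)=\int_{X_\tau}\chi|G|^2/w$ is bounded and continuous, because $t$ is a submersion. With $d\sigma$ denoting area measure,
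$$\lambda\|G\|_\lambda^2\le\int_\Delta\lambda e^{-\lambda|\tau|^2}I(\tau)\,d\sigma(\tau)\longrightarrow\pi I(0)\qquad(\lambda\to\infty).$$
So (2) gives
$$\int_D\frac{|F_1|^2}{w}\le e\pi\int_{X_0}\frac{|u|^2}{w}.$$

**Passage to $X$.** Let $D$ increase to $\Omega$. Montel's theorem and Fatou's lemma give a holomorphic section $U$ on $\Omega$ that equals $u$ on $\Omega\cap X_0$ and satisfies the same bound. Since $w$ is locally bounded on $X$, the section $U$ is locally square-integrable near $Z$, so it extends across $Z$. It equals $u$ on the dense subset $X_0\setminus Z$ of $X_0$, hence on all of $X_0$. ∎

## 4. Proof of the Theorem

It suffices to extend every nonzero $s\in H^0(X_0,mK)$ to $X$. Indeed, extensions of a basis remain linearly independent on nearby fibres. This gives $P_m(X_\tau)\ge P_m(X_0)$ for small $\tau$, and semicontinuity gives the reverse inequality.

### Step 1. The Siu–Păun induction

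Let $A=\mathcal O(d)|_X$, with $d\ge1$ so large that $(rK+A)|_{X_0}$ is globally generated for $0\le r<m$. Let $U_0$ be the tuple of monomials of degree $d$. It has no common zero on $X$.

Set $u_0=U_0|_{X_0}$. For $0<r<m$, choose a tuple $u_r$ of sections of $(rK+A)|_{X_0}$ without common zeros. Define $u_k$ for all remaining $k$ by
$$u_{k+m}=s\,u_k.$$
Off the zero set of $s$, each quotient $|u_{k+1}|^2/|u_k|^2$ equals one of the $m$ smooth densities $|u_{r+1}|^2/|u_r|^2$, $0\le r<m$. Its integral over $X_0$ is therefore bounded independently of $k$.

Suppose that $u_k$ has been extended to a tuple $U_k$ on $X$. Then $|U_k|^2$ is an admissible weight on $kK+A$. The Proposition extends $u_{k+1}$ to a tuple $U_{k+1}$ with
$$\int_X\frac{|U_{k+1}|^2}{|U_k|^2}\le C, \tag{3}$$
where $C$ is independent of $k$. This defines $U_k$ for all $k$.

Work in a coordinate chart with a fixed frame of $A$. The arithmetic–geometric mean inequality gives, almost everywhere,
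$$|U_k|^{2/k}\le|U_0|^{2/k}\cdot\frac1k\sum_{j=0}^{k-1}\frac{|U_{j+1}|^2}{|U_j|^2}.$$
By (3), the functions $|U_k|^{2/k}$ are locally bounded in $L^1$, uniformly in $k\ge1$. They are subharmonic, so the mean value inequality shows that
$$|U_k|^{2/k}\ \text{ is locally bounded on }X,\text{ uniformly in }k. \tag{4}$$

### Step 2. Dividing out the ample bundle

Choose a component $a$ of $U_0$ that is not identically zero on $X_0$. For $q\ge1$ put
$$\varepsilon_q=\frac{m-1}{qm},\qquad w_q=|U_{qm}|^{2\varepsilon_q}\,|a|^{2-2\varepsilon_q}.$$
Then $w_q$ is an admissible weight on
$$\varepsilon_q(qmK+A)+(1-\varepsilon_q)A=(m-1)K+A.$$
On $X_0$ we have $U_{qm}=s^qU_0$, and therefore, almost everywhere,
$$\frac{|sa|^2}{w_q}=|s|^{2/m}\left(\frac{|a|}{|U_0|}\right)^{2\varepsilon_q}\le|s|^{2/m}.$$
The Proposition extends $sa$ to a section $V_q\in H^0(X,mK+A)$ with
$$\int_X\frac{|V_q|^2}{w_q}\le e\pi\int_{X_0}|s|^{2/m}.$$

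By (4), the factor $|U_{qm}|^{2\varepsilon_q}=\big(|U_{qm}|^{2/(qm)}\big)^{m-1}$ is locally bounded, uniformly in $q$. So every point of $X$ has a coordinate neighbourhood $B$ on which
$$\int_B\frac{|V_q|^2}{|a|^{2-2\varepsilon_q}}\le C_B\qquad\text{for all }q. \tag{5}$$

Since $|a|^{2-2\varepsilon_q}\le\max(1,|a|^2)$, the sections $V_q$ are locally bounded in $L^2$. A subsequence converges locally uniformly to some $V\in H^0(X,mK+A)$ with $V|_{X_0}=sa$. As $\varepsilon_q\to0$, Fatou's lemma turns (5) into
$$\int_B|V/a|^2\le C_B.$$
The singularities of $V/a$ along $\{a=0\}$ are therefore removable. Hence $V/a$ is a holomorphic section of $mK$ on $X$, and its restriction to $X_0$ is $s$. This proves the Theorem. ∎

## 5. Complement: pseudoeffectivity

The Proposition also gives Tsuji's companion result [T, Theorem 1.2]. This section is not needed for the Theorem.

**Corollary.** *In a smooth projective family, if $K_{X_0}$ is pseudoeffective, then so is every $K_{X_\tau}$.*

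We use Siu's global generation theorem [S98, Proposition 1]: if $A$ is sufficiently ample on a projective manifold, then $\mathcal O(L+A)\otimes\mathcal I(h)$ is globally generated for every line bundle $L$ with a semipositive singular metric $h$. Here $\mathcal I(h)$ is the multiplier ideal.

*Proof.* Let $h$ be a semipositive singular metric on $K_{X_0}$. Let $A$ be a high multiple of a relatively ample bundle on $X$. Over a smaller disc it gives a projective embedding and is generated by a tuple $U_0$. Put $u_0=U_0|_{X_0}$, and for $k\ge1$ choose a tuple $u_k$ generating $\mathcal O_{X_0}(kK+A)\otimes\mathcal I(h^k)$.

These ideals are nonzero and decrease with $k$, so each quotient $|u_{k+1}|^2/|u_k|^2$ is locally bounded. As in Step 1, the Proposition extends every $u_k$ over the smaller disc. Thus the set
$$\{\tau:\ H^0(X_\tau,kK+A)\ne0\}$$
contains a neighbourhood of $0$. By Grauert's semicontinuity theorem it is a closed analytic subset of the original disc, so it is the whole disc.

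Hence $K_{X_\tau}+\frac1kA|_{X_\tau}$ is $\mathbb Q$-effective for every $k$ and $\tau$. The pseudoeffective cone is closed, so $K_{X_\tau}$ is pseudoeffective. ∎
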